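\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[A short proof of Fan's theorem]{A short proof of Fan's theorem\\ on ergodic series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A. H. Fan gave conditions under which $\sum a_k f(T^kx)$ converges almost everywhere and satisfies a Khintchine inequality whenever $\sum|a_k|^2<\infty$. We give a short self-contained proof, in which one recursion for the maximum of partial sums replaces all the maximal and martingale inequalities used before. Fan's theorem also asserts almost everywhere divergence when $T$ is ergodic, $\{f\circ T^k\}$ is a Riesz system and $\sum|a_k|^2=\infty$. We show that this clause is false as stated, even for weakly mixing $T$. We prove that divergence always occurs on a set of positive measure, with a sharp lower bound, and that it occurs almost everywhere when $T$ is exact or mixing.
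\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a measure-preserving map of a probability space $(X,\B,\mu)$, let $f\in L^1(\mu)$, and let $(a_k)$ be a complex sequence. This note concerns the ergodic series
\begin{equation}\label{ES}
\sum_{k=0}^\infty a_k f(T^kx)
\end{equation}
and its partial sums $S_n=\sum_{0\le k<n}a_k\,f\circ T^k$, with $S_0=0$.

Square summability of $(a_k)$ does not by itself make \eqref{ES} converge almost everywhere (a.e.), even for bounded $f$ of mean zero; see Kakutani and Petersen \cite{KP}. Fan \cite{Fan} found sufficient conditions in terms of the decreasing $\sigma$-algebras $\B_j=T^{-j}\B$. With
$$
d_j(f)=\E(f|\B_j)-\E(f|\B_{j+1}),
$$
they read

\smallskip
(H1)\quad $\lim_{j\to\infty}\E(f|\B_j)=0$;

(H2)\quad $\Delta:=\sum_{j=0}^\infty\|d_j(f)\|_\infty<\infty$.
\smallskip

\noindent
The map $T$ is \emph{exact} if every set in $\B_\infty=\bigcap_j\B_j$ has measure $0$ or $1$. A sequence $\{Z_k\}\subset L^2(\mu)$ is a \emph{Riesz system} if there are constants $c,C>0$ such that, for all finite sequences $(b_k)$,
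\begin{equation}\label{Riesz}
c\sum|b_k|^2\le\Big\|\sum b_kZ_k\Big\|_2^2\le C\sum|b_k|^2 .
\end{equation}

Theorem 1.1 of \cite{Fan} makes three assertions for ergodic $T$ under (H1) and (H2).\footnote{Statements and numbering are those of the arXiv text of \cite{Fan}. We have not compared it with the journal text.} The series converges a.e. if $\sum|a_k|^2<\infty$. Its sum then satisfies a Khintchine inequality in every $L^p$. And it diverges a.e. if $\sum|a_k|^2=\infty$ and $\{f\circ T^k\}$ is a Riesz system. We prove the first two assertions in full, for the maximal function and without ergodicity. The third is false as stated (Theorem \ref{counter}), so we prove corrected forms of it.

\begin{theorem}\label{main}
Suppose that $f\in L^1(\mu)$ satisfies {\rm (H1)} and {\rm (H2)}.

{\rm (i)} If $\sum|a_k|^2<\infty$, then the series \eqref{ES} converges a.e., and
\begin{equation}\label{Kh}
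\Big\|\sup_{n}|S_n|\Big\|_p\le 8\sqrt p\,\Delta\Big(\sum_{k=0}^\infty|a_k|^2\Big)^{1/2}\qquad(1\le p<\infty).
\end{equation}

{\rm (ii)} If $\sum|a_k|^2=\infty$ and $\{f\circ T^k\}$ is a Riesz system, then the set $D=\{\sup_n|S_n|=\infty\}$ has positive measure. It has full measure if $T$ is exact.
\end{theorem}

Thus, for a Riesz system, \eqref{ES} converges a.e. if and only if $\sum|a_k|^2<\infty$. This is the equivalence announced in the abstract of \cite{Fan}.

We know of two earlier proofs of the convergence and of the Khintchine inequality. Fan \cite{Fan} estimates the martingale differences of $S_n$ and applies Azuma's inequality. He then passes to maxima through the Erd\H os--Stechkin--Gaposhkin inequality, which is proved by bisection. The simpler proof, and the closest to ours, is due to Cuny and Fan \cite{CF} and works in a more general setting. They split the series into the series $\sum_k a_k\,d_j(f)\circ T^k$, one for each $j$, a device that goes back at least to McLeish \cite{McL}. They bound each piece by Doob's $L^p$ maximal inequality followed by Rio's moment inequality \cite{Rio}. Both papers treat divergence with the Paley--Zygmund inequality.

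We keep the splitting of Cuny and Fan and use none of these inequalities. The maximum $M_k$ of the partial sums of $\xi_k,\xi_{k+1},\dots$, the empty sum included, satisfies
\begin{equation}\label{rec}
M_k=\max(0,\ \xi_k+M_{k+1}).
\end{equation}
Since $M_{k+1}$ involves only later terms, this identity is adapted to a \emph{decreasing} filtration, which is the kind that $T$ provides. A single convexity estimate applied to \eqref{rec} then bounds all moments of the maximum (Lemma \ref{key}). No stopping time, time reversal or theorem on martingales is needed.

The ingredients of this step are classical. The identity \eqref{rec} is Lindley's recursion \cite{Lin}, and it underlies Garsia's proof of the maximal ergodic theorem \cite{Gar} (see also \cite{Ste}). Arguments of this type give $L^2$ maximal inequalities in \cite{NW,DR}. The convexity estimate is that of Hoeffding \cite{Hoe} and Azuma \cite{Az}, and Lemma \ref{key} is a form of their inequality for maxima. Our point is that this one step suffices for Fan's theorem.

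We turn to the third assertion. Its proof in \cite{Fan} takes $D$ to be $T$-invariant. But composition with $T$ shifts the coefficients, and in general $D$ is only a tail event. Cuny and Fan, in their setting, claim only that a.e. convergence fails, and remark that they do not know whether the series diverges a.e. The next two theorems address this point.

\begin{theorem}\label{mixing}
Under the hypotheses of Theorem {\rm \ref{main}(ii)}, we have $\mu(D)\ge c/\Delta^2$, where $c$ is the constant in \eqref{Riesz}. Moreover, $\mu(D)=1$ in each of the following cases:

{\rm (a)} $T$ is mixing;

{\rm (b)} $T$ is ergodic and $\sum|a_{k+1}-a_k|^2<\infty$.
\end{theorem}

\begin{theorem}\label{counter}
For every integer $q\ge2$ there are an ergodic system, a function $f$ and a sequence $(a_k)$ satisfying the hypotheses of Theorem {\rm \ref{main}(ii)}, with $\Delta=1$ and $c=1/q$, for which \eqref{ES} converges on a set of measure $1-1/q$. The system can be chosen weakly mixing.
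\end{theorem}

So Fan's statement is correct once ``ergodic'' is replaced by ``mixing'', and the bound $c/\Delta^2$ is attained. The application to Weierstrass type functions in \cite{Fan} uses divergence only for the exact map $x\mapsto3x \bmod 1$, which Theorem \ref{main} covers.

Section 2 contains the whole proof of Theorem \ref{main}. Sections 3 and 4, which that proof does not use, establish Theorems \ref{mixing} and \ref{counter}.

\section{Almost everywhere convergence}

\subsection{A preparatory lemma}

\begin{lemma}\label{key}
Let $\F_0\supset\F_1\supset\cdots$ be sub-$\sigma$-algebras of $\B$. For $k\ge0$, let $\xi_k$ be a real $\F_k$-measurable function with $\E(\xi_k|\F_{k+1})=0$ and $|\xi_k|\le c_k$. Suppose that $v=\sum c_k^2<\infty$. Then $M=\sup_{n\ge0}\sum_{k<n}\xi_k\ge0$ satisfies
$$
\E\cosh M\le e^{v/2}\qquad\text{and}\qquad \|M\|_p\le2\sqrt{pv}\quad(1\le p<\infty).
$$
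\end{lemma}

\begin{proof}
Fix $N$ and put $M_k=\max_{k\le n\le N}\sum_{k\le l<n}\xi_l$. Then $M_k$ is bounded and $\F_k$-measurable, $M_N=0$, and \eqref{rec} holds for $k<N$. Since $\cosh$ is smallest at $0$, and lies below its chord over $[M_{k+1}-c_k,M_{k+1}+c_k]$,
$$
\cosh M_k\le\cosh(M_{k+1}+\xi_k)\le\cosh c_k\,\cosh M_{k+1}+\xi_k\,\frac{\sinh c_k}{c_k}\,\sinh M_{k+1}.
$$
The last term (read as $0$ if $c_k=0$) has mean zero, because $\E(\xi_k|\F_{k+1})=0$. Hence $\E\cosh M_0\le\prod_{k<N}\cosh c_k\le e^{v/2}$. Letting $N\to\infty$ gives the first inequality, by monotone convergence.

For the second we may assume, by homogeneity, that $v=p$. For $t\ge0$ we have $(t/p)^p\le e^{t-p}\le2e^{-p}\cosh t$. So $\E(M/p)^p\le2$, and $\|M\|_p\le 2p=2\sqrt{pv}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
As in \cite[Theorem 2.6]{Fan}, the function may depend on $k$. Theorem \ref{main} is the case $f_k=f$ of the following statement.

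\begin{theorem}\label{main2}
Suppose that each $f_k\in L^1(\mu)$ satisfies {\rm (H1)}, and that $\|d_j(f_k)\|_\infty\le\delta_j$ for all $j,k\ge0$, where $\Delta:=\sum\delta_j<\infty$. Then both parts of Theorem {\rm \ref{main}} hold with $Z_k=f_k\circ T^k$ in place of $f\circ T^k$.
\end{theorem}

\begin{proof}
Put $Z_{k,j}=d_j(f_k)\circ T^k$. For $g\in L^1(\mu)$ we have $\E(g\circ T^k|\B_{k+j})=\E(g|\B_j)\circ T^k$, since both sides are $\B_{k+j}$-measurable and have integral $\int_Ag\,d\mu$ over $T^{-k}A$ for each $A\in\B_j$. Therefore $Z_{k,j}=d_{k+j}(Z_k)$, and our hypothesis is the same as Fan's. Thus $Z_{k,j}$ is $\B_{k+j}$-measurable and
\begin{equation}\label{dec}
\E(Z_{k,j}|\B_{k+j+1})=0,\qquad|Z_{k,j}|\le\delta_j,\qquad Z_k=\sum_{j=0}^\infty Z_{k,j},
\end{equation}
where the last series telescopes and has sum $Z_k$ by (H1).

(i) For $j\ge0$ and $u\in\{\pm1,\pm i\}$, apply Lemma \ref{key} with
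$$
\xi_k=\operatorname{Re}(ua_kZ_{k,j}),\qquad\F_k=\B_{k+j},\qquad c_k=\delta_j|a_k|,
$$
and call the resulting supremum $M^{j,u}$. Since $|z|\le\sum_u\max(0,\operatorname{Re}uz)$ for $z\in\mathbb C$, \eqref{dec} gives $\sup_n|S_n|\le\sum_{j,u}M^{j,u}$. Hence
$$
\Big\|\sup_n|S_n|\Big\|_p\le\sum_{j,u}\|M^{j,u}\|_p\le4\sum_j2\sqrt p\,\delta_j\Big(\sum_k|a_k|^2\Big)^{1/2},
$$
which is \eqref{Kh}. Applying it with $a_0,\dots,a_{m-1}$ replaced by $0$, we get
$$
\E\limsup_{n,n'\to\infty}|S_n-S_{n'}|\le2\,\E\sup_{n\ge m}|S_n-S_m|\le16\Delta\Big(\sum_{k\ge m}|a_k|^2\Big)^{1/2}.
$$
The right side tends to $0$ as $m\to\infty$, so $(S_n)$ is a Cauchy sequence a.e.

(ii) Let $B=X\setminus D$, $\sigma_n^2=\sum_{k<n}|a_k|^2$ and, for large $n$, $U_n=|S_n|^2/\sigma_n^2$. Then $U_n\to0$ on $B$. By \eqref{Kh} with $p=4$, applied to $a_0,\dots,a_{n-1}$, the sequence $(U_n)$ is bounded in $L^2$, hence uniformly integrable. Together with \eqref{Riesz}, this gives
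\begin{equation}\label{small}
\int_BU_n\,d\mu\to0,\qquad\int_XU_n\,d\mu\ge c .
\end{equation}
Therefore $\mu(D)>0$. Finally, $D=\{\sup_{n\ge m}|S_n-S_m|=\infty\}\in\B_m$ for every $m$. So $D\in\B_\infty$, and $\mu(D)=1$ if $T$ is exact.
\end{proof}

\begin{remark}
The exponential integrability noted in \cite{Fan,CF} follows from \eqref{Kh}. Expanding the exponential and using $m^m\le e^m m!$ shows that $\E\exp(\beta\sup_n|S_n|^2)<\infty$ whenever $128e\beta\Delta^2\sum|a_k|^2<1$.
\end{remark}

\begin{remark}
For convergence alone one can use $t^2$ in place of $\cosh t$. Squaring \eqref{rec} gives $\E M_k^2\le\E\xi_k^2+\E M_{k+1}^2$, so $\E M^2\le\sum\E\xi_k^2$. The proof of (i) with $p=2$ then gives a.e. convergence under (H1) and the weaker condition $\sum_j\|d_j(f)\|_2<\infty$, a result contained in \cite[Theorem B]{CF}.
\end{remark}

\section{Divergence for Riesz systems}

We keep the notation of Section 2, with $f_k=f$ and $\delta_j=\|d_j(f)\|_\infty$. As in the classical treatment of lacunary series \cite[Chapter V]{Zyg}, we compare the integrals of $|S_n|^2$ over $B$ and over $X$. Put
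$$
\gamma_m=\sum_{j\ge0}\delta_j\delta_{j+m}\quad(m\ge0),\qquad\text{so that}\qquad\sum_{m\in\mathbb Z}\gamma_{|m|}=\Delta^2 .
$$

\begin{lemma}\label{gram}
Let $h$ be real, bounded and $\B_\infty$-measurable. Put $G(k,l)=\E(hZ_k\overline{Z_l})$ and $\eta_k=\sum_{l\ge0}|G(k,l)|$. Then
$$
|G(k,l)|\le\|h\|_1\gamma_{|k-l|},\qquad\eta_k\le\Delta^2\|h\|_1,\qquad\big|\E(h|S_n|^2)\big|\le\sum_{k<n}|a_k|^2\eta_k .
$$
\end{lemma}

\begin{proof}
If $k+i<l+j$, then $h\overline{Z_{l,j}}$ is bounded and $\B_{k+i+1}$-measurable, so $\E(hZ_{k,i}\overline{Z_{l,j}})=0$ by \eqref{dec}. By symmetry the same holds if $k+i>l+j$. Expanding $G(k,l)$ by \eqref{dec} thus leaves only the terms with $k+i=l+j$, each of modulus at most $\|h\|_1\delta_i\delta_j$. This proves the first inequality, and hence the second. The third follows from $2|a_ka_l|\le|a_k|^2+|a_l|^2$ and $|G(k,l)|=|G(l,k)|$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{mixing}.}
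Lemma \ref{gram} with $h=1_D$ gives $\int_DU_n\,d\mu\le\Delta^2\mu(D)$. With \eqref{small}, this yields $c\le\Delta^2\mu(D)$.

(a) Take $h=1_B-\mu(B)$, which has mean zero. For each fixed $m\ge0$, mixing gives
$$
G(k,k+m)=\E\Big(h\cdot\big(f\cdot\overline{f\circ T^m}\,\big)\circ T^k\Big)\to0\qquad(k\to\infty).
$$
Since $|G(k,k+m)|\le\gamma_m$ and $\sum\gamma_m<\infty$, dominated convergence shows that
$$
\eta_k=\sum_{m\ge0}|G(k,k+m)|+\sum_{m=1}^k|G(k-m,k)|\to0 .
$$
As $\sigma_n\to\infty$, Lemma \ref{gram} now gives $\E(hU_n)\to0$. By \eqref{small},
$$
c\,\mu(B)\le\mu(B)\,\E U_n=\int_BU_n\,d\mu-\E(hU_n)\to0,
$$
so $\mu(B)=0$.

(b) We have
$$
S_{n+1}-S_n\circ T=a_0f+\sum_{k=1}^n(a_k-a_{k-1})\,f\circ T^k,
$$
and the right side converges a.e. by Theorem \ref{main}(i). So in this case $T^{-1}D=D$ up to a null set. Since $\mu(D)>0$, ergodicity gives $\mu(D)=1$. \hfill$\Box$

\section{Examples}

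\noindent{\bf Proof of Theorem \ref{counter}.}
Let $R$ be an ergodic measure-preserving map of a probability space $(Y,\nu)$, and let $A\subset Y$ have measure $1/q$. Let $\theta$ be the shift on the space of sequences $\omega=(\omega_0,\omega_1,\dots)$ of independent fair signs. On the product space put
$$
T(y,\omega)=(Ry,\theta\omega),\qquad f(y,\omega)=1_A(y)\,\omega_0 .
$$
Since $\theta$ is mixing, $T$ is ergodic, and it is weakly mixing if $R$ is. The sign $\omega_0$ is independent of $(y,\theta\omega)$, so $\E(f|\B_1)=0$. Hence (H1) and (H2) hold with $\Delta=1$. The functions $f\circ T^k=1_A(R^ky)\,\omega_k$ are orthogonal and have squared norm $1/q$, so \eqref{Riesz} holds with $c=C=1/q$.

For the first example take $Y=\mathbb Z/q\mathbb Z$, $Ry=y+1$ and $A=\{0\}$. Let $a_k=1$ if $q$ divides $k$, and $a_k=0$ otherwise. Then $\sum|a_k|^2=\infty$, but every term of \eqref{ES} vanishes on $\{y\ne0\}$, a set of measure $1-1/q$.

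For the second, let $R$ be a weakly mixing automorphism of $[0,1]$, with Lebesgue measure, that is \emph{rigid}. This means that there are integers $0<n_1<n_2<\cdots$ with $\nu(E\,\triangle\,R^{-n_i}E)\to0$ for every measurable set $E$. Such automorphisms exist, and are in fact generic (see \cite{BJLR}). Passing to a subsequence, we may assume that $\sum_i\nu(A\,\triangle\,R^{-n_i}A)<\infty$. Let $(a_k)$ be the indicator of $\{n_1,n_2,\dots\}$. By the Borel--Cantelli lemma, almost every $y\notin A$ satisfies $R^{n_i}y\notin A$ for all large $i$. For such $y$ the series \eqref{ES} has only finitely many nonzero terms. \hfill$\Box$

\begin{remark}
When the function depends on $k$, as in Theorem \ref{main2}, mixing cannot replace exactness. Take $R$ invertible and mixing, and put $f_k(y,\omega)=1_A(R^{-k}y)\,\omega_0$. Then $T$ is mixing and the hypotheses of that theorem hold. The functions $f_k\circ T^k=1_A(y)\,\omega_k$ form a Riesz system, and they all vanish for $y\notin A$.
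\end{remark}

\end{document}
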